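# Nonrelativistic particles coupled to a Bose field: the exact range of renormalisable interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number of nonrelativistic particles that create and annihilate bosons through a singular linear coupling, and determine when the ultraviolet cutoff can be removed by subtracting a constant. For nonrelativistic bosons this is possible if and only if the form factor satisfies $v/(1+k^2)\in L^2$, under a mild regularity condition if there is more than one particle. In particular, point interactions exist exactly in dimensions $d\le 3$. We also find the exact threshold for dispersion relations of slower growth. On this threshold lies the four-dimensional Nelson model, which is renormalisable for weak but not for strong coupling. For subcritical couplings to nonrelativistic bosons we describe the domain by an interior-boundary condition.

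## 1 Introduction

In this article we study $M$ nonrelativistic particles in $\mathbb R^d$, coupled linearly to bosons with dispersion relation $\omega$ by a form factor $v\notin L^2$. The guiding example is the point interaction, $v=\text{const}$ and $\omega=k^2+1$. For $d=3$ its Hamiltonian was constructed by Lampart [La19], using the interior-boundary conditions of Teufel and Tumulka [TT15]. The construction was extended to the Bogoliubov–Fröhlich model in [La20].

Less singular models, which need only the second-order counterterm, are treated in [Ne64, GW18, LS19], and by functional integration in [GHL14, MM18]. The most general result known to us is [La23]. It concerns one particle and massive bosons whose dispersion relations grow at the same rate. In the nonrelativistic case it gives strong resolvent convergence for $|v(k)|\le C|k|^{-\alpha}$ with $d-2\alpha<4$, by a perturbative construction whose order diverges at the threshold. Several particles, unequal growth rates and the critical case are left open there. For a critical model with a relativistic particle see [Gr73, DP14], and for renormalisation by a change of Hilbert space see [FHV26].

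We give necessary and sufficient conditions for renormalisability. Our proof uses no perturbative counterterms. It relies on the fact that the path measures of these models are ferromagnetic, so that their characteristic functions increase with the cutoff.

Several of the tools are borrowed. The correlation inequalities are those of Ginibre [Gi70], in the form found by Fröhlich and Park for sine-Gordon measures [FP78]. The renewal structure of polaron measures comes from [MV20, BP22, Po23]; see also [Po26]. Positivity in the momentum representation goes back to [Fr74]. Polaron measures have been compared by means of the Gaussian correlation inequality in [Se24]. The factorisation that describes the domain is that of [LS19, La19, La23]. To our knowledge, the use of Ginibre's inequality to remove the cutoff, the estimate of Section 4 and the commutator argument of Section 6 are new.

## 2 Overview and Results

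The Hilbert space is $\mathscr H=L^2(\mathbb R^{dM})\otimes\Gamma(L^2(\mathbb R^d))$. We write $X=(x_1,\dots,x_M)$ for the particle positions and describe the bosons by their momenta. The vacuum is $\Omega$, and $P_n$ projects onto the $n$-boson sector. The particles have mass $\frac12$, which can always be arranged by rescaling $\omega$ and $v$.

Throughout, $\omega$ and $v$ are real, even and measurable. We assume that $\omega$ is locally bounded and positive almost everywhere, that $\inf_{|k|\ge1}\omega(k)>0$, and that $v/\sqrt\omega\in L^2_{\rm loc}$. Massless bosons are thus allowed. With $v_\Lambda=v\,1_{|k|\le\Lambda}$ we set
$$
L=-\Delta_X+\mathrm d\Gamma(\omega),\qquad a_\Lambda=\sum_{\mu=1}^M\int v_\Lambda(k)e^{ikx_\mu}a_k\,\mathrm dk,\qquad H_\Lambda=L+a_\Lambda+a_\Lambda^* .
$$
The operator $H_\Lambda$ is self-adjoint on $D(L)$. Let $E_\Lambda$ be the bottom of its spectrum for $M=1$.

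We call the model *renormalisable* if there are numbers $c_\Lambda$ such that $H_\Lambda-c_\Lambda$ is bounded from below uniformly in $\Lambda$ and converges to a self-adjoint operator $H$ in the strong resolvent sense. In all our existence results one may take $c_\Lambda=ME_\Lambda$.

**Theorem 1.** *Suppose that $\omega(k)\asymp k^2$ for $|k|\ge1$, and that either*

*(i) $M=1$, with $d$ and $v$ arbitrary, or*

*(ii) $M$ is arbitrary, $d\geq3$, and for some $n$ the function $|k|^{-n}|v(k)|$ is a non-increasing function of $|k|\ge1$.*

*Then the model is renormalisable if and only if*
$$
\int\frac{v(k)^2}{(1+k^2)^2}\,\mathrm dk<\infty .
$$
*In case (ii) the resolvents then converge in norm.*

**Theorem 2.** *Let $d\ge2$, $M\ge1$ and $0\le\beta\le2$. Let $v=gv_0$ with $g\neq0$, and suppose that $\omega(k)\asymp|k|^\beta$ and $|v_0(k)|\asymp|k|^{-\alpha}$ for $|k|\geq1$. Put $\delta=d-2\alpha-\beta$.*

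*(a) If $\delta<2$, the model is renormalisable and the resolvents converge in norm.*

*(b) If $\delta>2$, or $\delta=\beta=2$, the model is not renormalisable.*

*(c) If $\delta=2>\beta$, there is $b_2$ such that the model is not renormalisable for $Mg^2>b_2$. If also $d\geq3$, there is $b_1>0$ such that it is renormalisable for $Mg^2<b_1$. Neither constant depends on $M$.*

Point interactions have $\delta=d-2$ and $\beta=2$. The Nelson model has $\delta=d-2$ and $\beta=1$, so it falls under (c) for $d=4$. For $\beta<2$, the threshold $\delta=2$ is more restrictive than the power-counting condition $d-2\alpha<4$.

The existence statements, except for Theorem 1(i), follow from one criterion. Fix $0<\kappa<d/2$, write $\tau\wedge t=\min\{\tau,t\}$, and set
$$
w_j(\tau)=2^{j(d-2)}\sup_{2^j\le|k|\le2^{j+1}}v(k)^2e^{-\tau\omega(k)},
$$
$$
\chi(y)=\min\{y,y^{1-\kappa}\},\qquad \chi_*(y)=\int_0^y\min\{1,s^{-\kappa}\}\,\mathrm ds,
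$$
$$
\Delta(t)=\sum_{j\ge0}\int_0^\infty w_j(\tau)\Big[\chi\big(4^j(\tau\wedge t)\big)+(M-1)\chi(4^jt)\Big]\mathrm d\tau .
$$
Let $\Delta_*$ be given by the formula for $\Delta(1)$ with $\chi_*$ in place of $\chi$.

**Theorem 3.** *There is $\varepsilon_0=\varepsilon_0(d,\kappa)>0$ such that the model is renormalisable if*
$$
\limsup_{t\to0}\Delta(t)<\varepsilon_0. \tag{1}
$$
*If $\Delta_*<\infty$, then (1) holds and the resolvents converge in norm.*

Since $\chi\le\chi_*$, the condition $\Delta_*<\infty$ implies $\Delta(t)\to0$ by dominated convergence. The bound $\chi_*(y)\le y$ shows that $\Delta_*<\infty$ if $M=1$, $\omega\ge ck^2$, $|v|\le C|k|^{-\alpha}$ and $d-2\alpha<4$, in every dimension.

Our last result concerns the domain. Its hypotheses hold for the renormalisable models of Theorem 1(ii), and for those of Theorem 2(a) with $\beta=2$. We write $a=a_\infty$.

**Theorem 4.** *Suppose that $\Delta_*<\infty$ and $\int v^2\omega^{-1}(1+\omega)^{-1}\mathrm dk<\infty$. Shift $H$ so that $\inf\sigma(H)=0$. For all large $z$ there is a positive self-adjoint operator $K$, preserving the boson number and with $D(K)\subset D(\mathrm d\Gamma(\omega))$, such that $G=-(aK^{-1})^*$ has norm at most $\frac14$ and*
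$$
D(H)=\{\psi:(1-G)\psi\in D(K)\},\qquad H+z=(1-G)^*K(1-G).
$$
*For $\psi\in D(H)$ we have $(H+z)\psi=K\psi+a^*\psi+a(1-G)\psi$ in the dual of $D(K)$.*

*If $M=1$, then $D(K)=D(L)$. In general, $D(K)$ is the range of $\mathcal G(z+\mathrm d\Gamma(\omega))$, where $\mathcal G(z)=P_0(H+z)^{-1}P_0$ is viewed as an operator on $L^2(\mathbb R^{dM})$.*

The representations in [La19, La23] contain a remainder term. It is absent here, because we solve exactly the equation for $K$ that is solved there to finite order.

Some questions remain open. We do not locate the critical coupling in Theorem 2(c), nor decide weak coupling there for $d=2$. We do not identify $D(K)$ with $D(L)$ for $M\ge2$, whereas [La19] has this domain for its model and all $M$. Relativistic particles, which [La23] allows, are not covered. Our negative results do not exclude limits without a uniform lower bound.

Section 3 introduces the path measures. In Section 4 we prove the main estimate, which says that the interacting path is unlikely to return to a small ball. We remove the cutoff in Section 5, describe the domain in Section 6, and prove Theorems 1 and 2 in Section 7.

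## 3 Path measures

### 3.1 The Feynman–Kac formula

After conjugation with the second quantisation of a function with values $\pm1$, we may assume that $v\le0$. Let $B=(B^1,\dots,B^M)$ be independent Brownian motions starting at zero, with $\mathbb E\,e^{ikB^\mu_t}=e^{-tk^2}$. For a kernel $W(\tau,x)$ and an interval $I$, put
$$
u_I[W]=\sum_\mu\iint_{s<r,\ s,r\in I}W(r-s,B^\mu_r-B^\mu_s)\,\mathrm ds\,\mathrm dr,
$$
$$
V_I[W]=\sum_{\mu<\nu}\iint_{I\times I}W(|r-s|,B^\mu_r-B^\nu_s)\,\mathrm ds\,\mathrm dr .
$$
The kernel of our model is $W_\Lambda(\tau,x)=\int v_\Lambda^2e^{-\tau\omega}\cos(kx)\,\mathrm dk$.

Let $\langle\cdot\rangle_{\Lambda,t}$ be the probability measure with weight $\exp u_{[0,t]}[W_\Lambda]$. It is a product of $M$ one-particle measures, whose normalisation we denote by $Z_\Lambda(t)$. With $S_\Lambda(t)=Z_\Lambda(t)^{-M}e^{-tH_\Lambda}$, the Feynman–Kac formula for $\Lambda<\infty$ reads [GMM17, MM18]
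$$
\begin{aligned}
(S_\Lambda(t)\psi)(X)&=\big\langle F_\Lambda(X,B)\,\psi(X+B_t)\big\rangle_{\Lambda,t},\\
F_\Lambda&=e^{V_\Lambda}\,e^{-a^*(U_\Lambda^-)}e^{-t\,\mathrm d\Gamma(\omega)}e^{-a(U_\Lambda^+)} .
\end{aligned}\tag{2}
$$
Here $V_\Lambda$ is $V_{[0,t]}[W_\Lambda]$ evaluated on the path $X+B$, and
$$
U^-_\Lambda(k)=v_\Lambda(k)\sum_\mu\int_0^te^{-s\omega(k)}e^{-ik(x_\mu+B^\mu_s)}\,\mathrm ds .
$$
The function $U^+_\Lambda$ is given by the same formula with $e^{-(t-s)\omega(k)}$ in place of $e^{-s\omega(k)}$.

### 3.2 Correlation inequalities

In this subsection $B$ may be any centred Gaussian process with continuous paths on a compact interval. The letter $\ell$ denotes finite real linear combinations of its values.

Let $\mathscr C$ be the cone of functions $F=\int\cos\ell(B)\,\mathfrak m(\mathrm d\ell)$, where $\mathfrak m$ is a finite positive measure. These functions are bounded and continuous. The cone is closed under products and exponentials, and it contains $e^{-\ell^2}$. We write $F\preceq F'$ if $F'-F\in\mathscr C$, and $\langle F\rangle_u=\mathbb E[Fe^u]/\mathbb E[e^u]$.

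**Lemma 5.** *Let $u,u',F,F'\in\mathscr C$.*

*(a) We have $\langle FF'\rangle_u\ge\langle F\rangle_u\langle F'\rangle_u$. If $u\preceq u'$, then $0\le\langle F\rangle_u\le\langle F\rangle_{u'}$. In particular, $\langle\cos\ell\rangle_u\ge e^{-\mathbb E\ell^2/2}$.*

*(b) The value of $\langle F\rangle_u$ does not decrease if components of $B$ are conditioned to vanish on given sets of times.*

*(c) If $\tilde F$ arises from $F$ by replacing each $\cos\ell$ with $\cos(\ell+\vartheta_\ell)$, for constants $\vartheta_\ell$, then $|\langle\tilde F^n\rangle_u|\le\langle F^n\rangle_u$ for all $n$.*

*(d) We have $\langle e^\ell\rangle_u\le e^{\mathbb E\ell^2/2}$.*

*Proof.* (a) Let $B'$ be an independent copy of $B$. The covariance of $F$ and $F'$ is a positive multiple of
$$
\mathbb E\big[(F(B)-F(B'))(F'(B)-F'(B'))e^{u(B)+u(B')}\big].
$$
The processes $B^\pm=(B\pm B')/2$ are independent and have the same law. Moreover,
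$$
\begin{aligned}
\cos\ell(B)+\cos\ell(B')&=2\cos\ell(B^+)\cos\ell(B^-),\\
\cos\ell(B)-\cos\ell(B')&=-2\sin\ell(B^+)\sin\ell(B^-).
\end{aligned}
$$
Expanding the exponential thus gives a positive combination of terms $\mathbb E[f(B^+)f(B^-)]=(\mathbb Ef(B^+))^2\ge0$. The second claim follows with $F'=e^{u'-u}$, and the third by comparison with $u=0$.

(b) Apply (a) with $F'=\exp(-n\sum_i\ell_i^2)$ and let $n\to\infty$. This treats finitely many conditions $\ell_i=0$. Then pass to a countable dense set of times. In both limits the Gaussian measures converge weakly.

(c) Expand the product of cosines, and use that $\langle\cos(\ell+\vartheta)\rangle_u=\cos\vartheta\,\langle\cos\ell\rangle_u$ with $\langle\cos\ell\rangle_u\ge0$.

(d) The Cameron–Martin formula gives $\mathbb E[e^{\ell+u}]=e^{\mathbb E\ell^2/2}\,\mathbb E[e^{u(B+h)}]$ with a deterministic path $h$. By (c), the last factor is at most $\mathbb E[e^u]$. ∎

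We will often use Jensen's inequality in the form
$$
\log\langle e^F\rangle_u\le\langle F\rangle_{u+F}.\tag{3}
$$

**Corollary 6.** *The measures $\langle\cdot\rangle_{\Lambda,t}$ converge weakly on $C([0,t];\mathbb R^{dM})$ as $\Lambda\to\infty$.*

*Proof.* By Lemma 5(d), $\langle|B_r-B_s|^4\rangle_{\Lambda,t}\le C|r-s|^2$, so the family is tight. By Lemma 5(a), the characteristic functions increase with $\Lambda$. ∎

## 4 The small-ball estimate

### 4.1 The pinned measure

Assume (1). Let $\gamma_\eta(x)=e^{-\eta^2x^2}$ and $c_d=e(4\pi)^{d/2}$, and define
$$
W(\tau,x)=\int_{|k|<1}v^2e^{-\tau\omega}(1+\cos kx)\,\mathrm dk+c_d\sum_{1\le2^j\le\Lambda}4^jw_j(\tau)\gamma_{2^j}(x).
$$
This kernel is bounded, integrable in $\tau$ uniformly in $x$, and pointwise non-negative. We have $W_\Lambda\preceq W$, because $e^{1-k^2/4^{j+1}}\geq1$ for $|k|\le2^{j+1}$.

The *pinned measure* $\langle\cdot\rangle^+_t$ is defined as follows. The first particle follows a Brownian bridge $b$ on $[-t,t]$ and is at the origin at all other times. The other particles are at the origin at all times. The weight is $e^{u_t^+}$, where $u_t^+$ is $u_{\mathbb R}[W]+V_{\mathbb R}[W]$ without the terms that do not involve $b|_{[-t,t]}$. Set
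$$
\Pi(t,\eta)=\langle\gamma_\eta(b_0)\rangle_t^+ .
$$
This is non-increasing in $\eta$ and, by Lemma 5(b), also in $t$.

**Lemma 7.** *Consider at most $M$ independent Brownian motions, each conditioned to vanish on some set of times, with an interaction $u\in\mathscr C$ satisfying $u\preceq u_{\mathbb R}[W]+V_{\mathbb R}[W]$. Suppose that $B^\mu$ is not conditioned at any time in $(r-t,r+t)$, and that $\nu\ne\mu$ or $|r-s|\ge t$. Then*
$$
\langle\gamma_\eta(B_r^\mu-B_s^\nu)\rangle_u\le\Pi(t,\eta).
$$

*Proof.* Condition everything to vanish, except for $B^\mu$ on $(r-t,r+t)$. Then add the missing interactions. By Lemma 5(b) and (a), neither step decreases the expectation. ∎

A Brownian motion started at a given time counts as conditioned to vanish up to that time. For a single particle with interaction $u_I[W]$ only increments matter, so the starting time can be chosen arbitrarily early.

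To estimate interactions we use the functions
$$
\rho(\tau,t)=\int_{|k|<1}v^2e^{-\tau\omega}\,\mathrm dk+\sum_{j\ge0}4^jw_j(\tau)\min\{1,(4^jt)^{-\kappa}\},
$$
$$
J(t)=\int_0^\infty\Big[(\tau\wedge t)\rho(\tau,\tau\wedge t)+(M-1)t\rho(\tau,t)\Big]\mathrm d\tau\le\Delta(t)+Mt\int_{|k|<1}\frac{v^2}{\omega}\,\mathrm dk .
$$
By (1) there is $t_0\le1$ such that $J(t)<\varepsilon_0$ for $t\le t_0$. Since $\rho$ is non-increasing in $t$, also $J(1)<\infty$.

Suppose that, for some $A\ge1$ and all $\eta$,
$$
\Pi(t,\eta)\le A\min\{1,(\eta^2t)^{-\kappa}\}.\tag{4}
$$
Then, in the situation of Lemma 7,
$$
\langle W(\tau,B^\mu_r-B^\nu_s)\rangle_u\le c_dA\,\rho(\tau,t).\tag{5}
$$

### 4.2 The bootstrap

**Proposition 8.** *If $\varepsilon_0(d,\kappa)$ is sufficiently small, then (1) implies (4) for all $t\le1$, with $A$ independent of $\Lambda$. Moreover, for $t\le t_0$,*
$$
\frac1t\int_0^t\langle\cos kB^1_s\rangle_{\Lambda,s}\,\mathrm ds\le\frac{e^2}{1+tk^2}.\tag{6}
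$$

*Proof.* Fix $\Lambda$ and replace $W$ by $\lambda W$, $0\le\lambda\le1$. For a large number $N$, to be chosen below, put
$$
\pi(\lambda)=3^{d/2}\sup_{t\le t_0}\Pi(t,N/\sqrt t).
$$
This function is continuous, because $u_t^+$ is bounded uniformly in $t\le t_0$. We have $\pi(0)=3^{d/2}(1+2N^2)^{-d/2}$, which is less than $N^{-2\kappa}$ for large $N$. We will show that
$$
\pi(\lambda)\le N^{-2\kappa}\quad\Longrightarrow\quad\pi(\lambda)\le\tfrac12N^{-2\kappa}.\tag{7}
$$
Assume the left-hand inequality.

*Step 1: iteration over scales.* Let $t\le t_0$ and $\eta^2t\ge1$. The ratio $\Pi(t,N\eta)/\Pi(t,\eta)$ is the expectation of $\gamma_{\eta'}(b_0)$, with $\eta'^2=(N^2-1)\eta^2$, in the pinned measure with the additional weight $\gamma_\eta(b_0)$. We absorb this weight into the Gaussian measure and condition $b$ to vanish outside $(-\eta^{-2},\eta^{-2})$. Lemma 5(b) gives
$$
\frac{\Pi(t,N\eta)}{\Pi(t,\eta)}\le\frac{\Pi(\eta^{-2},N\eta)}{\Pi(\eta^{-2},\eta)}\le\pi(\lambda).
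$$
In the last step we used that $\Pi(\eta^{-2},\eta)$ is at least its Gaussian value $3^{-d/2}$. It follows that $\Pi(t,N^n/\sqrt t)\le N^{-2\kappa n}$. Hence (4) holds for $t\le t_0$ with $A=N^{2\kappa}$.

We will choose $\varepsilon_0$ so that $\varepsilon_1:=c_dN^{2\kappa}\varepsilon_0\le1$.

*Step 2: a free segment diffuses.* Consider one particle with interaction $u_{[0,s]}[\lambda W]$. Let $Z(s)$ be the normalisation and $\phi_s(k)$ the expectation of $\cos kB_s$.

We apply (3) to the interaction between two adjacent intervals of lengths $s'$ and $s\le t_0$. The pairs of times at distance $\tau$ that link these intervals have measure at most $\tau\wedge s$. By (5),
$$
\log Z(s'+s)-\log Z(s')-\log Z(s)\le c_dN^{2\kappa}J(s)\le1 .
$$
Thus $\mathfrak f=\lim_{s\to\infty}s^{-1}\log Z(s)$ satisfies $e^{-\mathfrak fs}Z(s)\ge e^{-1}$ for $s\le t_0$. Lemma 13, with $z=1/t$, now gives
$$
\frac1t\int_0^t\phi_s(k)\,\mathrm ds\le\frac{e^2}{1+tk^2},\qquad t\le t_0.\tag{8}
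$$

*Step 3: decoupling.* Let $t\le t_0$. Choose $d$ consecutive intervals immediately to the left of $0$, with lengths $s_{-1},\dots,s_{-d}$, and $d$ immediately to the right, with lengths $s_1,\dots,s_d$. All lengths lie in $(0,t/(2d)]$. We call these the inner intervals.

Let $u'$ be the part of $u_t^+$ that links $b$ at a time in an inner interval either to $b$ at a time outside that same interval, or to another particle. Inner times have distance at least $t/2$ from $\pm t$. So (5) yields
$$
\langle u'\rangle_t^+\le4d\,c_dN^{2\kappa}J(t/2)\le4d\,\varepsilon_1 .
$$
Let $\langle\cdot\rangle'$ be the measure with interaction $u_t^+-u'$. Since $u'\ge0$ and $0\le\gamma_\eta\le1$,
$$
\langle\gamma_\eta(b_0)\rangle'\ge\langle\gamma_\eta(b_0)e^{-u'}\rangle_t^+\ge\Pi(t,\eta)-4d\,\varepsilon_1.\tag{9}
$$

*Step 4: the decoupled measure.* We build $b$ from independent Brownian pieces: one for each inner interval, one run forwards from $b_{-t}=0$, and one run backwards from $b_t=0$. Let $Y_-$ and $Y_+$ be the end points of the two outer pieces. The bridge is obtained by conditioning the pieces to fit together.

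Before this conditioning, the weight $e^{u_t^+-u'}$ leaves the inner pieces independent of each other and of the pair of outer pieces. Let $\phi^{\rm out}(p,p')$ be the expectation of $e^{ipY_--ip'Y_+}$ at this stage. We impose the condition by a Gaussian weight of vanishing width and take its Fourier transform. This gives
$$
\langle e^{ikb_0}\rangle'=\frac{\int\phi^{\rm out}(p+k,p)\prod_{i=1}^d\phi_{s_{-i}}(p+k)\,\phi_{s_i}(p)\,\mathrm dp}{\int\phi^{\rm out}(p,p)\prod_{i=1}^d\phi_{s_{-i}}(p)\,\phi_{s_i}(p)\,\mathrm dp}.
$$
The limit is justified by monotone convergence, since every factor lies between its Gaussian value and $1$ by Lemma 5(a). For the same reason, the denominator is at least $\int e^{-2tp^2}\mathrm dp$.

Now integrate over $k$, and average over all lengths $s_{\pm i}\in(0,t/(2d)]$. By (8), the average of $\int\langle e^{ikb_0}\rangle'\,\mathrm dk$ is at most
$$
Ct^{d/2}\Big(\int(1+tp^2)^{-d}\,\mathrm dp\Big)^2=C't^{-d/2}.
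$$
We also have $\langle\gamma_\eta(b_0)\rangle'\le(4\pi\eta^2)^{-d/2}\int\langle e^{ikb_0}\rangle'\,\mathrm dk$. Together with (9), this shows that
$$
\Pi(t,N/\sqrt t)\le C_1N^{-d}+4d\,c_dN^{2\kappa}\varepsilon_0,
$$
where $C_1$ depends only on $d$. As $2\kappa<d$, we obtain (7) by choosing first $N$ large and then $\varepsilon_0$ small.

By continuity, $\pi(1)\le N^{-2\kappa}$. Step 1 then gives (4) for $t\le t_0$. It extends to $t\le1$, with a larger $A$, by monotonicity in $t$. Finally, (6) follows from (8) and Lemma 5(a). ∎

## 5 Removal of the cutoff

In this section we prove Theorem 3. We abbreviate $S_\Lambda=S_\Lambda(1)$ and $\langle\cdot\rangle_\Lambda=\langle\cdot\rangle_{\Lambda,1}$.

### 5.1 Strong convergence

**Proposition 9.** *Suppose that (1) holds, or that $M=1$ and $v/(1+\omega)\in L^2$. Then $S_\Lambda$ converges strongly to an injective operator $S$, and the model is renormalisable with $c_\Lambda=ME_\Lambda$.*

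*Proof.* If (1) holds, put $\bar\rho(\tau)=c_dA\rho(\tau,\tau\wedge1)$. In the second case put $\bar\rho(\tau)=\int v^2e^{-\tau\omega}\mathrm dk$. Either way, $\bar\rho(\tau)$ bounds the mean of $W_\Lambda(\tau,B^\mu_{s+\tau}-B^\mu_s)$ in the measures used below, and $\int(\tau\wedge1)\bar\rho(\tau)\,\mathrm d\tau<\infty$.

*Uniform bound.* Let $\psi$ be the product of a function in $C_c(\mathbb R^{dM})$ and the exponential vector of $h$, where $h$ has compact support and $h/\sqrt\omega\in L^2$. These vectors are total. We have $|\langle h,U^\pm_\Lambda\rangle|\le M\int|hv|/\omega$ for all times. So (2) gives, for $n\in\mathbb N$,
$$
\langle\psi,e^{-nH_\Lambda}\psi\rangle\le C_\psi\,\mathbb E\exp\big(u_{[0,n]}[W_\Lambda]+V_{[0,n]}[W_\Lambda]\big).
$$
Here the Brownian motions start at the origin at time $-1$, as a function in $C_c$ is bounded by a multiple of the heat kernel.

Apply (3) to the sum of $V_{[0,n]}$ and the interactions between different unit intervals. By (5), the logarithm of the last expectation is at most
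$$
Mn\log Z_\Lambda(1)+Mn\int(\tau\wedge1)\bar\rho(\tau)\,\mathrm d\tau+M(M-1)n\,c_dA\int\rho(\tau,1)\,\mathrm d\tau,
$$
where the last term is absent for $M=1$. Letting $n\to\infty$, we find $H_\Lambda\ge-M\log Z_\Lambda(1)-C$. Thus $\|S_\Lambda\|\le e^C$ uniformly in $\Lambda$.

*Monotonicity.* Write $\psi\ge0$ if $\psi$ is non-negative as a function of the particle and boson momenta. Let $\psi=f\otimes a^*(h_1)\cdots a^*(h_n)\Omega$, with $f$ a Schwartz function, $\hat f\geq0$ and $h_i\ge0$. Positive combinations of such vectors are dense in the cone $\psi\geq0$.

At fixed boson momenta $k_l$, the integrand of (2) is a finite sum of products of the factors
$$
e^{V_\Lambda},\quad f(X+B_t),\quad e^{-t\omega(k_l)}h_i(k_l),\quad -U_\Lambda^-(k_l),\quad -\langle U_\Lambda^+,h_i\rangle .
$$
As $v\le0$, each factor has the form $\int e^{iPX+i\ell(B)}\,\mathfrak m_\Lambda(\mathrm dP,\mathrm d\ell)$, with a positive measure that is non-decreasing in $\Lambda$. Lemma 5(a) therefore implies that
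$$
0\le S_\sigma(t)\psi\le S_\Lambda(t)\psi\qquad\text{for }\psi\ge0,\ \ 0\le\sigma\le\Lambda.\tag{10}
$$
By monotone convergence and the uniform bound, $S_\Lambda$ has a strong limit $S$. Also, $\|S_\Lambda\|$ is non-decreasing and hence converges.

*Injectivity.* We divide $[0,1]$ into $n$ equal parts and use (3). This gives
$$
\log Z_\Lambda(1)-n\log Z_\Lambda(1/n)\le n\epsilon_n,\qquad \epsilon_n=\int(\tau\wedge n^{-1})\bar\rho(\tau)\,\mathrm d\tau\to0 .
$$
Using (10) with $\sigma=0$, we obtain for $\psi\ge0$
$$
\langle\psi,S_\Lambda^{1/n}\psi\rangle\ge e^{-M\epsilon_n}\langle\psi,S_\Lambda(1/n)\psi\rangle\ge e^{-M\epsilon_n}\langle\psi,e^{-L/n}\psi\rangle .
$$
Let $\Lambda\to\infty$ and then $n\to\infty$. The left side tends to the squared norm of the projection of $\psi$ onto $(\ker S)^\perp$, and the right side tends to $\|\psi\|^2$. So every $\psi\ge0$ is orthogonal to $\ker S$, and $\ker S=\{0\}$.

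By the continuous functional calculus, $H_\Lambda+M\log Z_\Lambda(1)=-\log S_\Lambda$ converges to $-\log S$ in the strong resolvent sense. The hypothesis for $M$ particles implies that for one particle. In that case $E_\Lambda+\log Z_\Lambda(1)=-\log\|S_\Lambda\|$, which converges. We may thus take $c_\Lambda=ME_\Lambda$. ∎

**Lemma 10.** *Let $M=1$ and assume (1). The operator $P_0(H_\Lambda-E_\Lambda+z)^{-1}P_0$ is a Fourier multiplier comparable to $(p^2+z)^{-1}$, uniformly in $\Lambda$ and $z\ge1$. Moreover, $\langle\cos pB_1\rangle_\Lambda\le C/(1+p^2)$.*

*Proof.* By (2), the operator $P_0e^{-t(H_\Lambda-E_\Lambda)}P_0$ is the multiplier
$$
\varphi(t,p)=e^{tE_\Lambda}Z_\Lambda(t)\langle\cos pB_t\rangle_{\Lambda,t}.
$$
By the spectral theorem, $\varphi$ is non-increasing in $t$ and at most one. For $t\le1$ we have $\varphi(t,0)\ge\varphi(1,0)=\|S_\Lambda\|^{-1}\ge c$. Lemma 5(a) then gives $\varphi(t,p)\ge ce^{-tp^2}$ for $t\leq1$, which proves the lower bound.

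For the upper bound let $t_1=t_0\wedge z^{-1}$. Monotonicity in $t$ and (6) give
$$
\int_0^\infty e^{-zt}\varphi(t,p)\,\mathrm dt\le\frac1{1-e^{-zt_1}}\int_0^{t_1}\varphi(t,p)\,\mathrm dt\le\frac C{p^2+z}.
$$
The last claim follows from $\varphi(1,p)\le t_0^{-1}\int_0^{t_0}\varphi(t,p)\,\mathrm dt$. ∎

### 5.2 Norm convergence

**Proposition 11.** *If $\Delta_*<\infty$, then $S_\Lambda\to S$ in norm.*

*Proof.* The hypothesis is invariant under multiplication of $v$ by a constant. So Proposition 8 applies to every multiple of $v$.

*Step 1: moments.* Let $\|h\|_*^2=\int|h|^2(1-e^{-\omega})^{-1}\mathrm dk$, and define
$$
Q_\sigma=M\sum_\mu\int\frac{v_\sigma^2}{1-e^{-\omega}}\Big(\Big|\int_0^1e^{-s\omega-ikB^\mu_s}\mathrm ds\Big|^2+\Big|\int_0^1e^{-(1-s)\omega-ikB^\mu_s}\mathrm ds\Big|^2\Big)\mathrm dk .
$$
Then $\sum_\pm\|U^\pm_\Lambda-U^\pm_\sigma\|_*^2\le Q_\Lambda-Q_\sigma$ for $0\le\sigma\le\Lambda$. The function $Q_1$ is bounded. Since $\omega$ is bounded below for $|k|\ge1$,
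$$
Q_\Lambda-Q_1\preceq C\sum_\mu\iint_{0<s<r<1}\big[W_\Lambda(r+s,B^\mu_r-B^\mu_s)+W_\Lambda(2-r-s,B^\mu_r-B^\mu_s)\big]\mathrm ds\,\mathrm dr .
$$
Both time arguments are at least $r-s$. Hence also $Q_\Lambda-Q_1\preceq Cu_{[0,1]}[W_\Lambda]$.

For $\sigma\ge1$ let $R_\sigma=V_\sigma|_{X=0}+Q_\sigma-Q_1$. This lies in $\mathscr C$ and increases with $\sigma$ in the order $\preceq$. For $\lambda>0$, the interaction $u_{[0,1]}[W_\Lambda]+\lambda R_\Lambda$ is dominated by that of the model with form factor $C_\lambda v$. So (3) and (5) give
$$
\log\langle e^{\lambda R_\Lambda}\rangle_\Lambda\le C_\lambda'\int_0^\infty\Big[\int_0^{\tau\wedge1}\rho(\tau,t)\,\mathrm dt+(M-1)\int_0^1\rho(\tau,t)\,\mathrm dt\Big]\mathrm d\tau\le C_\lambda''(1+\Delta_*).
$$

The numbers $m(\sigma,\Lambda)=\langle e^{R_\sigma}\rangle_\Lambda$ increase in both arguments, and are bounded. Since $\frac12(R_\Lambda-R_\sigma)^2\preceq e^{R_\Lambda}-e^{R_\sigma}$, we obtain
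$$
\tfrac12\langle(R_\Lambda-R_\sigma)^2\rangle_\Lambda\le m(\Lambda,\Lambda)-m(\sigma,\sigma).
$$
This tends to zero as $\sigma\to\infty$, uniformly in $\Lambda\ge\sigma$.

By Lemma 5(c), the same holds for the second moments of $V_\Lambda-V_\sigma$ and $Q_\Lambda-Q_\sigma$, uniformly in $X$. Likewise, for each $\lambda>0$, the expectations $\langle e^{\lambda V_\sigma}\rangle_\Lambda$ and $\langle e^{\lambda Q_\Lambda}\rangle_\Lambda$ are uniformly bounded.

*Step 2: truncation of the integrand.* Lemma 14 gives
$$
\|F_\Lambda-F_\sigma\|\le C\big(|V_\Lambda-V_\sigma|+(Q_\Lambda-Q_\sigma)^{1/2}\big)\big(e^{V_\Lambda}+e^{V_\sigma}\big)e^{2Q_\Lambda}.
$$
By Step 1, the first moment of the left side tends to zero and its fourth moment is bounded. Hence $\sup_{\Lambda\ge\sigma}\sup_X\langle\|F_\Lambda-F_\sigma\|^2\rangle_\Lambda\to0$.

By the Cauchy–Schwarz inequality, this quantity bounds the squared operator norm of the error made by replacing $F_\Lambda$ with $F_\sigma$ in (2). It is thus enough to prove norm convergence with $F_\sigma$ in place of $F_\Lambda$, for fixed $\sigma$.

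*Step 3: fixed $\sigma$.* The map $B\mapsto F_\sigma(\cdot,B)$ is bounded and continuous with values in the bounded operators on $\mathscr H$. We approximate it by a finite sum $\sum_jA_je^{i\ell_j(B)}$, with bounded operators $A_j$, in the Bochner space $L^1$ of the limit measure of Corollary 6. By weak convergence, the $L^1$-error with respect to $\langle\cdot\rangle_\Lambda$ tends to the error for the limit measure.

It remains to show that the Fourier multipliers $\langle\cos(\ell(B)+PB_1)\rangle_\Lambda$ converge uniformly in $P$. They are products over the particles of functions with values in $[0,1]$, so we may take $M=1$. They increase to a continuous function.

This limit vanishes at infinity. For $\ell=0$ this follows from Lemma 10. For general $\ell$, approximate the conditional expectation of $e^{i\ell(B)}$ given $B_1$, in $L^1$ of the limit measure, by trigonometric polynomials in $B_1$. Dini's theorem now gives uniform convergence. ∎

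By the continuous functional calculus the resolvents converge in norm. This completes the proof of Theorem 3.

## 6 The domain

We now prove Theorem 4. Let $\tilde H_\Lambda=H_\Lambda-\inf\sigma(H_\Lambda)$. By Proposition 11, this converges in the norm resolvent sense to the shifted operator $H$. For $\zeta\ge1$ put
$$
Y_\zeta=\mathrm d\Gamma(\omega)+\zeta,\qquad\varepsilon(\zeta)^2=M^2\int\frac{v^2}{\omega(\omega+\zeta)}\,\mathrm dk .
$$
Then $\varepsilon(\zeta)\to0$ as $\zeta\to\infty$. Since $\mathrm d\Gamma(\omega(\omega+\zeta))\le Y_\zeta^2$, we have $\|a_\Lambda Y_\zeta^{-1}\|\le\varepsilon(\zeta)$ for all $\Lambda\le\infty$. Fix $z_0\ge1$ with $\varepsilon(z_0)\le\frac18$.

### 6.1 The factorisation with cutoff

Let $\Lambda<\infty$. We omit it from the notation for $K$, $G$ and $a$. Define $K(z)$ on the $n$-boson sector as the Schur complement
$$
K(z)^{-1}=P_n\big(P_{\ge n}\tilde H_\Lambda P_{\ge n}+z\big)^{-1}P_n,
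$$
where $P_{\ge n}=\sum_{m\ge n}P_m$. Let $G(z)=-K(z)^{-1}a^*$. On each sector,
$$
K(z)=L+z-\inf\sigma(H_\Lambda)-aK(z)^{-1}a^*.\tag{11}
$$
Consequently $\tilde H_\Lambda+z=(1-G)^*K(1-G)$ on vectors in $D(L)$ with finitely many bosons. These form a core.

The variational formula for the Schur complement gives $K(z)\ge z$ and $K(z)\ge\frac12L-C_\Lambda$. It also gives $K(z)\le K(z')\le(z'/z)K(z)$ for $z\le z'$. Thus $aK(z)^{-1/2}$ is bounded uniformly in $z\ge1$, and
$$
\theta(z)=\sup_{z'\ge z}\|G(z')\|
$$
is continuous and tends to zero as $z\to\infty$. Our aim is a bound on $\theta$ that is uniform in $\Lambda$.

Suppose that $z\ge z_0$ and $\theta=\theta(z)\le\frac12$. Write $K_q=K(z+\omega(q))$, $G_q=G(z+\omega(q))$ and $v_q=v_\Lambda(q)\sum_\mu e^{-iqx_\mu}$. Let
$$
\Gamma_q(z)=a_qK-K_qa_q .
$$
By (11), $\int\|\Gamma_q\phi\|^2\mathrm dq\le C_\Lambda(n+1)^3\|\phi\|^2$ on the $n$-boson sector. We insert the relations
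$$
a_qa^*=a^*a_q+v_q,\qquad a_qK^{-1}=K_q^{-1}a_q-K_q^{-1}\Gamma_qK^{-1}
$$
into (11) and find $\Gamma_q=G_q^*v_q+G_q^*\Gamma_qG$. When this equation is iterated, the remainder tends to zero because $\theta<1$. Hence
$$
\Gamma_q=\sum_{j\ge0}(G_q^*)^{j+1}v_q\,G^j,\qquad\|\Gamma_q\|\le M|v(q)|\frac\theta{1-\theta^2}.\tag{12}
$$

For an $n$-boson vector $\phi$, the definition of $\Gamma_q$ reads
$$
(K\phi)(q,\cdot)=K_q\,\phi(q,\cdot)+n^{-1/2}\Gamma_q\phi .
$$
Applying this $n$ times yields $K=K_{\rm d}+\Sigma$. Here
$$
K_{\rm d}^{-1}=\mathcal G_\Lambda(z+\mathrm d\Gamma(\omega)),\qquad \mathcal G_\Lambda(z)=P_0(\tilde H_\Lambda+z)^{-1}P_0,
$$
and, with $z_i=z+\sum_{l<i}\omega(q_l)$,
$$
(\Sigma\phi)(q_1,\dots,q_n)=\sum_{i=1}^n\frac{\big[\Gamma_{q_i}(z_i)\,\phi(q_1,\dots,q_{i-1},\cdot)\big](q_{i+1},\dots,q_n)}{\sqrt{n-i+1}} .
$$

We pair this with a symmetric function $\xi$. In the $i$-th term we apply the Cauchy–Schwarz inequality with the weight $\omega(q_i)(\omega(q_i)+\zeta)$. We have $\sum_{i\le n}i^{-1/2}\le2\sqrt n$ and, by symmetry,
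$$
n\big\|\big(\omega(q_1)(\omega(q_1)+\zeta)\big)^{1/2}\xi\big\|^2\le\|Y_\zeta\xi\|^2 .
$$
Since $\Sigma=K-K_{\rm d}$ is symmetric, we obtain for all $\zeta\geq1$
$$
\|\Sigma Y_\zeta^{-1}\|\le2\varepsilon(\zeta)\frac\theta{1-\theta^2}.\tag{13}
$$

As $\mathcal G_\Lambda(z)\le1/z$, we have $\|Y_zK_{\rm d}^{-1}\|\le1$. Therefore $\|aK_{\rm d}^{-1}\|\le\frac18$ and $\|\Sigma K_{\rm d}^{-1}\|\le\frac16$. The identity
$$
G^*=-aK_{\rm d}^{-1}\big(1+\Sigma K_{\rm d}^{-1}\big)^{-1}\tag{14}
$$
now gives $\|G\|\le\frac3{20}$. The same argument applies at every $z'\ge z$. So $\theta(z)\le\frac12$ implies $\theta(z)\le\frac14$. By continuity, $\theta(z_0)\le\frac14$ for every $\Lambda$.

### 6.2 The limit

Let $\varrho=\sup_{z\ge z_0}\|G_\Lambda(z)-G_{\Lambda'}(z)\|$. In the following, $o(1)$ refers to $\Lambda,\Lambda'\to\infty$ and is uniform in $z\ge z_0$. By (12),
$$
\|\Gamma_{q,\Lambda}-\Gamma_{q,\Lambda'}\|\le M|v_\Lambda(q)-v_{\Lambda'}(q)|+2M|v(q)|\varrho .
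$$
The proof of (13) then gives $\|(\Sigma_\Lambda-\Sigma_{\Lambda'})Y_z^{-1}\|\le\varrho/2+o(1)$. Also $\|(a_\Lambda-a_{\Lambda'})Y_z^{-1}\|=o(1)$.

Norm resolvent convergence gives, for each fixed $\zeta$,
$$
\big\|Y_\zeta\big(K_{{\rm d},\Lambda}^{-1}-K_{{\rm d},\Lambda'}^{-1}\big)\big\|\le2+o(1).
$$
As $\varepsilon(\zeta)$ is arbitrarily small, the products of $K_{{\rm d},\Lambda}^{-1}-K_{{\rm d},\Lambda'}^{-1}$ with $a_\Lambda$ and with $\Sigma_\Lambda$ are $o(1)$. Inserting these bounds into (14), we find
$$
\varrho\le\tfrac18\big(\tfrac65\big)^2\tfrac\varrho2+o(1).
$$
Thus $\varrho\to0$.

It follows that $G_\Lambda$ and $\Sigma_\Lambda Y_z^{-1}$ converge in norm. This defines $G$ and a symmetric operator $\Sigma$ on $D(Y_z)$. Let $K_{\rm d}^{-1}=\mathcal G(z+\mathrm d\Gamma(\omega))$. By the Kato–Rellich theorem, $K=K_{\rm d}+\Sigma$ is self-adjoint on $D(K_{\rm d})\subset D(Y_z)$.

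We have $K_\Lambda^{-1}\to K^{-1}$, and (14) holds in the limit. Passing to the limit in the factorisation of the resolvent gives
$$
(H+z)^{-1}=(1-G)^{-1}K^{-1}(1-G^*)^{-1}.
$$
This proves the formulas for $H$ and $D(H)$. The identity in the dual of $D(K)$ follows from $G^*K=-a$. For $M=1$, Lemma 10 shows that $K_{\rm d}$ is a multiplication operator comparable to $L+z$, so $D(K)=D(L)$. ∎

## 7 Proof of Theorems 1 and 2

We first exhibit the two obstructions to renormalisation. The first is an infinite number of virtual bosons, and the second is a collapse of the particles.

**Proposition 12.** *The model is not renormalisable if*

*(i) $v/(1+\omega+k^2)\notin L^2$, or*

*(ii) $\inf\sigma(H_\Lambda)/(1+\|v_\Lambda\|)\to-\infty$.*

*Proof.* Suppose that $H_\Lambda-c_\Lambda\ge-C$ converges to a self-adjoint operator. Let $\psi=f\otimes\Omega$, where $f$ is a normalised centred Gaussian. Then
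$$
n_\Lambda=\langle\psi,e^{-(H_\Lambda-c_\Lambda)}\psi\rangle
$$
has a positive limit. We show that $n_\Lambda\to0$ in both cases.

(i) Let $h\ge0$ with $\|h\|=1$, and let $\xi=a^*(he^{-ikx_1})\psi$. By (2),
$$
\langle\xi,e^{-(H_\Lambda-c_\Lambda)}\psi\rangle=n_\Lambda\sum_\mu\int h|v_\Lambda|\int_0^1e^{-s\omega}\big\langle\cos k(x_1-x_\mu-B_s^\mu)\big\rangle\,\mathrm ds\,\mathrm dk .
$$
The expectation refers to the centred Gaussian process $X+B$, where $X$ has density proportional to $f$, with the weight $f(X+B_1)\exp(u_{[0,1]}[W_\Lambda]+V_\Lambda)$.

By Lemma 5(a), every term is non-negative, and the expectation for $\mu=1$ is at least $e^{-sk^2}$. The left side is at most $e^C$. Optimising over $h$ gives
$$
n_\Lambda\,\big\|v_\Lambda/(1+\omega+k^2)\big\|\le e^C,
$$
so $n_\Lambda\to0$.

(ii) We have $c_\Lambda\le\inf\sigma(H_\Lambda)+C$ and $\|H_\Lambda\psi\|\le C'(1+\|v_\Lambda\|)$. By Chebyshev's inequality, the spectral measure of $H_\Lambda$ in the state $\psi$ gives the set $(-\infty,c_\Lambda+R]$ a mass that tends to zero, for every $R$. Hence $\limsup n_\Lambda\le e^{-R}$ for all $R$. ∎

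*Proof of Theorem 1.* Necessity is Proposition 12(i). Sufficiency in case (i) is Proposition 9.

In case (ii), take $\kappa=\frac54$, so that $\chi_*\le5$. We have
$$
\int w_j\,\mathrm d\tau\le C2^{j(d-4)}\sup_{2^j\le|k|\le2^{j+1}}v^2 .
$$
For $j\ge1$, the monotonicity assumption bounds this by a constant times the integral of $v^2(1+k^2)^{-2}$ over the preceding shell. So $\Delta_*<\infty$, and Theorem 3 applies. ∎

*Proof of Theorem 2.* We have
$$
w_j(\tau)\le Cg^2\,2^{j(\delta-2)}\,2^{\beta j}e^{-c\tau2^{\beta j}}.
$$

If $\delta<2$, choose $\kappa<1$ with $2\kappa>\delta$. Then $\chi_*(4^j)\le C4^{j(1-\kappa)}$, so $\Delta_*\le C\sum_j2^{j(\delta-2\kappa)}<\infty$. This proves (a).

If $\delta=2>\beta$ and $d\ge3$, take $\kappa=\frac54$. Then $\sum_j\chi(4^jt)$ is bounded uniformly in $t$, and
$$
\chi\big(4^j(\tau\wedge t)\big)\le\chi(4^jt)+(4^j\tau)^{-1/4}.
$$
Hence
$$
\Delta(t)\le Cg^2\Big(M+\sum_{j\ge0}2^{-j(2-\beta)/4}\Big)\le C'Mg^2 .
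$$
So (1) holds if $Mg^2$ is small.

If $\delta=\beta=2$, then Proposition 12(i) applies.

In the remaining cases $\delta\geq2$ and $\delta>\beta$. We use Pekar's trial state. Put all particles into the same Gaussian state of width $1/\Lambda$, and optimise over coherent states of the modes $1\le|k|\le\Lambda$. For large $\Lambda$ this gives
$$
\inf\sigma(H_\Lambda)\le CM\Lambda^2-cM^2\int_{1\le|k|\le\Lambda}\frac{v^2}{\omega}\,\mathrm dk\le CM\Lambda^2-c'M^2g^2\Lambda^\delta .
$$
If $\delta>2$, or if $\delta=2$ and $Mg^2>C/c'$, the right side is at most $-c''\Lambda^\delta$. On the other hand, $\|v_\Lambda\|=O(\Lambda^{(\delta+\beta)/2})=o(\Lambda^\delta)$. Proposition 12(ii) now completes the proof of (b) and (c). ∎

## A Technical Lemmas

The first lemma uses the renewal structure of [MV20, BP22, Po23]. It is here that pointwise positivity of the kernel is essential.

**Lemma 13.** *Let $W\ge0$ be a bounded kernel with $W(\tau,\cdot)\in\mathscr C$ and $\int\sup_xW(\tau,x)\,\mathrm d\tau<\infty$. For one particle, let $Z(t)=\mathbb E\,e^{u_{[0,t]}[W]}$ and $\phi_t(k)=\langle\cos kB_t\rangle_{u_{[0,t]}[W]}$. Then $\mathfrak f=\lim_{t\to\infty}t^{-1}\log Z(t)$ exists, and for $z>0$*
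$$
\int_0^\infty e^{-(z+\mathfrak f)t}Z(t)\phi_t(k)\,\mathrm dt\le\frac1{k^2+z}.
$$

*Proof.* We have $Z(s+t)\ge Z(s)Z(t)$ and $1\le Z(t)\le e^{Ct}$. So the limit exists, $0\le\mathfrak f<\infty$, and $Z(t)\le e^{\mathfrak ft}$.

Expand $e^{u_{[0,t]}}$ as a sum over finite families of intervals $[s_i,r_i]$, and group these into the connected components of their union. The Brownian increments over distinct components and over the gaps are independent. Let $\mathfrak n(\mathrm dt,\mathrm dx)$ be the total weight of components of length $t$ with increment $x$. This measure is even in $x$, and positive because $W\ge0$.

Put $\hat{\mathfrak n}(k,y)=\int e^{-yt}\cos(kx)\,\mathfrak n(\mathrm dt,\mathrm dx)$. For $y>\mathfrak f$ the expansion gives
$$
\int_0^\infty e^{-yt}Z(t)\phi_t(k)\,\mathrm dt=\sum_{m\ge0}\frac{\hat{\mathfrak n}(k,y)^m}{(y+k^2)^{m+1}}.
$$
For $k=0$ all terms are non-negative and the left side is at most $(y-\mathfrak f)^{-1}$. Hence $\hat{\mathfrak n}(0,y)\le\mathfrak f$. By positivity, $|\hat{\mathfrak n}(k,y)|\le\mathfrak f$ for all $k$. The series thus converges absolutely and is at most $(y+k^2-\mathfrak f)^{-1}$. ∎

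Estimates of the following type appear in [GMM17, MM18].

**Lemma 14.** *Let $\Theta(h)=e^{-a^*(h)}e^{-\mathrm d\Gamma(\omega)/2}$ and $\|h\|_*^2=\langle h,(1-e^{-\omega})^{-1}h\rangle$. Then*
$$
\|\Theta(h)\|\le e^{\|h\|_*^2/2},\qquad\|\Theta(h)-\Theta(h')\|\le\|h-h'\|_*\,e^{1+\max\{\|h\|_*,\|h'\|_*\}^2}.
$$

*Proof.* Suppose first that $f=-(1-e^{-\omega})^{-1}h$ lies in $L^2$. Let $\mathcal W=e^{a^*(f)-a(f)}$ be the corresponding Weyl operator. Normal ordering gives
$$
\Theta(h)\Theta(h)^*=e^{\|h\|_*^2}\,\mathcal W\,e^{-\mathrm d\Gamma(\omega)}\,\mathcal W^* ,
$$
which proves the first bound for such $h$.

The matrix elements of $\Theta(h)$ between exponential vectors are entire functions of $h$, so the bound extends by density. Cauchy's estimate on discs of radius one bounds the derivative at $h$ by $e^{(\|h\|_*+1)^2/2}\le e^{1+\|h\|_*^2}$. This gives the second bound. ∎
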